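\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,booktabs}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\CSIT}{\mathsf{CSIT}}
\newcommand{\PDq}{\mathsf{PD}^{q}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Ep}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\la}{\bm{\lambda}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{On the Degrees of Freedom of the $K$-user MISO Broadcast Channel with Instantaneous CSIT from One User}
\author{Claude}
\date{Autonomous unpublished manuscript}
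\maketitle

\begin{abstract}
We study the $K$-user multiple-input single-output (MISO) broadcast channel (BC) in which channel state information at the transmitter ($\CSIT$) is instantaneous for one user and delayed for all the others. For every $K$, we determine exactly which degrees of freedom ($\DoF$) the delayed users can obtain while the instantaneous user keeps a full $\DoF$. Their optimal symmetric value is $1/(2+\frac12+\dots+\frac1{K-1})$, which extends the known values $1/2$ and $2/5$. For $K=4$ we determine the entire $\DoF$ region, and the optimal sum $\DoF$ is $29/14$. For every $K$ we determine the sum $\DoF$ to within an additive gap of $1/\ln K$. These results hold for arbitrary codes. Finally, we show that linear schemes attain the whole of the underlying outer bound if and only if $K\le4$.
\end{abstract}

\section{Introduction}

Let $H_r=1+\frac12+\dots+\frac1r$. When all $\CSIT$ is delayed, the MISO BC with $K$ antennas and $K$ users has sum $\DoF$ $K/H_K$, attained by the scheme of Maddah-Ali and Tse (MAT) \cite{MAT}. Under hybrid $\CSIT$, some users report their channels instantaneously ($\mathsf P$) and the others with delay ($\mathsf D$). This paper concerns the configuration $\PDq$, with one instantaneous user and $q=K-1$ delayed users.

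For $\mathsf{PD}$, the optimal sum $\DoF$ is $3/2$ \cite{MJS}. Mohanty and Varanasi \cite{MV} gave an outer bound for all hybrid configurations. They singled out the case in which the instantaneous user keeps one full $\DoF$, and achieved $(1,\frac13,\frac13)$ for $\mathsf{PDD}$. Amuru, Tandon and Shamai \cite{ATS} improved this to $(1,\frac25,\frac25)$, for a sum of $9/5$, and asked for extensions beyond three users. Lashgari, Tandon and Avestimehr \cite{LTA} found the three-user regions for linear schemes. For general $K$ they gave a linear outer bound. It yields the linear sum $\DoF$ exactly when there is a single delayed user, and to within $1/2$ when the delayed users do not outnumber the instantaneous ones. Neither case includes $\PDq$ with $q\ge3$. For $\mathsf{PDDD}$ and arbitrary codes, \cite{MAT} and \cite{MV} place the sum $\DoF$ between $48/25$ and $49/22$.

Our main contributions are two optimal schemes. The first works for every $K$ and serves the instantaneous user in every slot. The second attains the sum-optimal point of $\mathsf{PDDD}$. In contrast to $\mathsf{PD}$ and $\mathsf{PDD}$, this point gives the instantaneous user less than one $\DoF$. We also prove that its five-user analogue cannot be reached by any linear scheme.

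Both schemes use the higher order symbols of \cite{MAT}. They also use an idea from \cite{MJS,MV,ATS}: the instantaneous user is sent a symbol that the currently served delayed users have already overheard. The new ingredient is to let different users want different \emph{versions} of a higher order symbol, whose differences are useful to the instantaneous user.

\section{System Model}

The transmitter has $M\ge K=q+1$ antennas. The users $0,1,\dots,q$ have one antenna each, and user $k$ receives
\begin{align}
y_k(t)=\bh_k(t)\mathbf x(t)+z_k(t),\qquad \E\|\mathbf x(t)\|^2\le P .
\end{align}
The noises are i.i.d.\ $\mathcal{CN}(0,1)$. The channel coefficients are i.i.d.\ across antennas, users and time, with zero mean, unit variance and a bounded density, as in Rayleigh fading. The receivers know all channels. At time $t$, the transmitter knows $\bh_0(t)$ and all channels up to time $t-1$. The messages $W_0,\dots,W_q$ are independent. The $\DoF$ region is the closure of the set of tuples $d_k=\lim_{P\to\infty}R_k/\log P$ with achievable rates $R_k$. The largest sum in this region is denoted by $\DoF^{\PDq}$.

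In a \emph{linear scheme} \cite{LTA} of length $n$, user $k$ has $m_k$ message symbols. The input $\mathbf x(t)$ is linear in the symbols, with coefficients determined by the $\CSIT$. Almost surely (a.s.), each user can recover its symbols from its noiseless outputs. The \emph{linear region} is the closure of the set of tuples $(m_k/n)$.

The linear region is contained in the $\DoF$ region. To see this, normalize the precoders and use $\mathcal{CN}(0,P)$ symbols. Each symbol is then recovered up to a noise whose variance $\nu$ depends on the channels, is a.s.\ finite, and does not depend on $P$. Coding across repetitions gives the rate $\E\log(1+P/\nu)\ge(1-o(1))\log P$ per symbol, by Fatou's lemma. We therefore omit the noise when discussing linear schemes.

For a set $A$, we write $A+l$ for $A\cup\{l\}$ and $A-l$ for $A\setminus\{l\}$.

\section{Main Results}

Let $d_{(1)}\ge\dots\ge d_{(q)}$ be the $\DoF$ of the delayed users in decreasing order. Let $\cO_q$ be the set of nonnegative tuples with
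\begin{align}\label{eq:outer}
\frac{d_0}{m+1}+\sum_{r\le m}\frac{d_{(r)}}r+\frac m{m+1}\sum_{r>m}\frac{d_{(r)}}r\le1,\qquad m=0,1,\dots,q .
\end{align}
The weights decrease with $r$, so this is the same as imposing \eqref{eq:outer} for every ordering of the delayed users. Thus $\cO_q$ is a convex polytope.

\begin{Theo}\label{th:face}
For every $q\ge1$, a nonnegative tuple $(1,d_1,\dots,d_q)$ lies in the $\DoF$ region of the $\PDq$ MISO BC if and only if
\begin{align}\label{eq:face}
2d_{(1)}+\frac{d_{(2)}}2+\frac{d_{(3)}}3+\dots+\frac{d_{(q)}}q\le1 .
\end{align}
In particular, the optimal sum $\DoF$ subject to $d_0=1$ is $1+q/(1+H_q)$.
\end{Theo}

\begin{Theo}\label{th:sum}
For every $q\ge1$,
\begin{align}
U_q-\frac1{H_q}\le\DoF^{\PDq}\le U_q,\qquad\text{where}\quad U_q=1+\max_{1\le m\le q}\frac{q+1-H_m}{H_q+1/m}.
\end{align}
\end{Theo}

\begin{Theo}\label{th:four}
For $q\le3$, the $\DoF$ region equals $\cO_q$. In particular,
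\begin{align}
\DoF^{\mathsf{PDDD}}=\frac{29}{14},
\end{align}
and this value is attained at $\left(\frac{11}{14},\frac37,\frac37,\frac37\right)$.
\end{Theo}

\begin{Theo}\label{th:lin}
The linear region equals $\cO_q$ if and only if $q\le3$. For $q=4$, the linear sum $\DoF$ is strictly less than $U_4=73/31$.
\end{Theo}

The upper bounds in Theorems~\ref{th:face}--\ref{th:four} come from the following lemma, which is proved in Section~\ref{sec:conv}.

\begin{Lem}\label{lem:outer}
The $\DoF$ region is contained in $\cO_q$.
\end{Lem}

The inequality with $m=q$ is due to \cite{MV}. For $q=2$, all of \eqref{eq:outer} was proved for linear schemes in \cite{LTA}. Our proof combines the interference decomposition idea of \cite{LTA} with the aligned images principle of \cite{DJ}.

\section{Achievability Proofs}

We begin with the conventions shared by all the schemes. A \emph{form} is a linear combination of message symbols whose coefficients are determined by the channels seen so far. A user \emph{knows} a form if it can compute it from its outputs so far.

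In each slot, the transmitter chooses a full rank $M\times(q+1)$ matrix $[\mathbf n\ \mathbf N]$ with $\bh_0\mathbf n=1$ and $\bh_0\mathbf N=0$. To \emph{send $(p;\bm\xi)$} is to transmit $\mathbf np+\mathbf N\bm\xi$, where $p$ is a form and $\bm\xi$ is a list of at most $q$ forms, padded with zeros. The outputs are
\begin{align}
y_0=p,\qquad y_j=\alpha_jp+\bl_j\bm\xi\quad(1\le j\le q).
\end{align}
Given the past and $\bh_0$, the coefficients $(\alpha_j,\bl_j)_{j\ge1}$ have a joint density. Hence any nonzero polynomial in them is a.s.\ nonzero. Sending $(p;0)$ broadcasts $p$ to all users.

An \emph{item} is a list of forms, together with a type that specifies who wants and who knows each of them. A \emph{step} consumes items, uses some slots and produces new items. Each user must a.s.\ be able to compute what it wants from the consumed items once it is given what it wants from the new ones. A \emph{round} is a collection of steps. It is \emph{balanced} if, apart from fresh message symbols, it produces as many items of each type as it consumes.

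A balanced round can be repeated, with each repetition consuming the items produced by the previous one. Unless stated otherwise, the initial stock of items consists of zero forms. After the last repetition, the remaining wanted forms are broadcast in a fixed number of slots, and the users decode backwards. As the number of repetitions grows, the $\DoF$ of each user tends to its number of fresh symbols per round divided by the number of slots per round.

\subsection{Corner Points of $\cO_q$}

For $1\le m\le r\le q$, let $V(r,m)$ be the following task. In $H_r+1/m$ slots, deliver one symbol to each of $r$ delayed users and $H_r-H_m+1+1/m$ symbols to user $0$. We use the same name for the resulting $\DoF$ tuple. The MAT scheme \cite{MAT} delivers one symbol to each of $r$ delayed users in $H_r$ slots.

\begin{Lem}\label{lem:corner}
Each $V(r,m)$ lies in $\cO_q$. Every point of $\cO_q$ is dominated by a time-sharing of the points $V(r,m)$, the MAT points and transmission to user $0$ alone. If $d_1=\dots=d_q$, only $r=q$ is needed. A nonnegative tuple with $d_0=1$ lies in $\cO_q$ if and only if \eqref{eq:face} holds, and then only the points $V(r,1)$ and transmission to user $0$ are needed.
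\end{Lem}

\begin{IEEEproof}
Assume $d_1\ge\dots\ge d_q$. Put $d_{q+1}=0$, $\tau_m=\sum_{r>m}d_r/r$ and $e=1-\tau_0$. Then \eqref{eq:outer} reads
\begin{align}\label{eq:tau}
d_0\le\tau_m+(m+1)e,\qquad 0\le m\le q,
\end{align}
and the case $m=q$ gives $e\ge0$. Passing from $m-1$ to $m$ changes the right side by $e-d_m/m$, which is nondecreasing in $m$. At $V(r,m)$ we have $e=d_m/m$, so the right side is smallest at the indices $m-1$ and $m$, where it equals $d_0$. Hence $V(r,m)\in\cO_q$.

For $1\le m\le q+1$, define schedule $m$ as follows. For each $r$, serve the users $1,\dots,r$ with $d_r-d_{r+1}$ copies of $V(r,m)$ if $r\ge m$, and of MAT if $r<m$. This gives user $j$ the amount $d_j$ and takes time $\tau_0+d_m/m$. User $0$ obtains
\[
\tau_m+(m+1)\frac{d_m}m=\tau_{m-1}+m\,\frac{d_m}m .
\]
If $d_{m+1}/(m+1)\le e\le d_m/m$ for some $1\le m\le q$, then a mixture of the schedules $m$ and $m+1$ takes time $1$ and gives user $0$ the right side of \eqref{eq:tau}. If $e\ge d_1$, use schedule $1$ and give the remaining time $e-d_1$ to user $0$, which then obtains $\tau_0+e=1$. Finally, when $d_0=1$, the inequalities \eqref{eq:tau} hold exactly when $e\ge d_1$, and this is \eqref{eq:face}.
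\end{IEEEproof}

The sum $\DoF$ of $V(q,m)$ is $1+(q+1-H_m)/(H_q+1/m)$. For $m=q$, this exceeds both $1$ and $q/H_q$. By convexity and symmetry, the largest sum over $\cO_q$ is therefore $U_q$.

\subsection{Theorem~\ref{th:face}: $1+q/(1+H_q)$ $\DoF$ -- $K$-user MISO BC $(\PDq)$}\label{sec:face}

By Lemmas~\ref{lem:outer} and~\ref{lem:corner}, it suffices to achieve $V(q,1)$ for every $q$. Thus each delayed user must get one symbol per $H_q+1$ slots, while user $0$ gets one in every slot. For sets $S\subseteq T$ of delayed users, we use three kinds of items, each said to have \emph{level} $s=|S|$.

\begin{itemize}
\item An \emph{$S$-token} is a form in the symbols of user $0$ that is known to all users in $S$. The $\emptyset$-tokens are fresh symbols of user $0$.
\item An \emph{$(S,j)$-debt} is a form in the symbols of user $0$ that is known to all users in $S$ and wanted by the user $j\notin S$.
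\item An \emph{$(S,T)$-symbol} is a form $w$ together with \emph{versions} $w_j$, $j\in T$. User $j$ wants $w_j$. Each offset $w-w_j$ is a form in the symbols of user $0$ that is known to all users in $S$, and it is zero when $j\in S$.
\end{itemize}

A fresh symbol of user $j$ is a $(\{j\},\{j\})$-symbol. An $(S,T)$-symbol is also an $(S',T)$-symbol for every $S'\subseteq S$, so its level can be lowered at no cost.

\underline{Part 1 -- the steps:}
Here we check decodability at the delayed users. User $0$ is treated in Part 2.

\textit{Send$(s,k)$, for $1\le s\le k\le q$ (one slot).}
Let $|S|=s$ and $|T|=k$. Take a vector $\mathbf w$ of $q-k+1$ $(S,T)$-symbols, with versions $\mathbf w_j$, and a vector $\mathbf t$ of $k-s+1$ $S$-tokens. Send the first token as $p$ and the other $q-s+1\le q$ forms as $\bm\xi$. Write $y_j=\bm\beta_j\mathbf t+\la_j\mathbf w$. The new items are the following.
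\begin{itemize}
\item For $j\in T\setminus S$, the $(S,j)$-debt $u_j=y_j-\la_j\mathbf w_j=\bm\beta_j\mathbf t+\la_j(\mathbf w-\mathbf w_j)$.
\item For $l\notin T$, the $(S,T+l)$-symbol $y_l$. Its version is $y_l$ for the users in $S+l$, and $\la_l\mathbf w_j$ for $j\in T\setminus S$. User $l$ knows its version. If $S=T$, then all offsets vanish and $y_l$ is a $(T+l,T+l)$-symbol.
\end{itemize}
From these items, each $j\in T$ obtains $\la_j\mathbf w_j$ and $\la_l\mathbf w_j$ for all $l\notin T$. These $q-k+1$ equations determine $\mathbf w_j$.

\textit{Merge$(s,k)$, for $k<q$ (no slot).}
Let $|T|=k+1$. For each $l\in T$, take a symbol $y_l$ overheard by $l$ in a Send$(s,k)$ step with the sets $(S_l,T-l)$. We choose the sets $S_l$ by fixing $l_0\in U\subseteq T$ with $|U|=s+1$. Then $S_l=U-l$ for $l\in U$, and $S_l=U-l_0$ for $l\notin U$.

The new items are the $k$ differences $y_l-y_{l_0}$, $l\ne l_0$, whose versions are the differences of the versions. Each user in $T$ knows its version of one $y_l$, so the differences give it all its other versions. If $s=k$, the new symbols have level $k+1$. Otherwise they are $(S_l\cap S_{l_0},T)$-symbols, of level at least $s-1$.

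\textit{Pay$(s)$, for $0\le s<q$ (one slot).}
Let $S\subset U$ with $|S|=s$ and $|U|=s+1$. Take $q-s+1$ $S$-tokens, and a $(U-i,i)$-debt $u_i$ for each $i\in S$. Send the first token as $p$. Let $\bm\xi$ consist of the other tokens and, if $s\ge1$, the form $\sum_{i\in S}u_i$.

User $i\in S$ knows every term except $u_i$, and so it learns $u_i$. Each $u_i$ is now a $U$-token, and each $y_l$ with $l\notin S$ is an $(S+l)$-token. The step therefore turns $q-s+1$ tokens and $s$ debts of level $s$ into $q$ tokens of level $s+1$.

\underline{Part 2 -- decoding at user $0$:}
For the initial stock of tokens and debts we use distinct fresh symbols of user $0$, broadcast in advance. We claim that the outputs of user $0$ during the rounds, together with the tokens and debts in stock, always form a basis for the span of its symbols introduced so far.

In a Send step, the token $p$ becomes an output of user $0$, and the other $k-s$ tokens $t_i$ are replaced by the $k-s$ debts. Modulo the unchanged basis elements, $u_j=\sum_i(\beta_{ji}+\theta_{ji})t_i$. The numbers $\theta_{ji}$ come from the offsets and do not involve the $\beta_{ji}$. The determinant of this matrix is thus a nonzero polynomial in the $\beta_{ji}$, and we again have a basis. The same argument, with $\theta_{ji}=0$, applies to Pay. After the final stock has been broadcast, user $0$ decodes all its symbols. It obtains one symbol for every slot of every round.

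\underline{Part 3 -- balancing the round:}
We use each step equally often under all permutations of the delayed users, so only the sizes of the sets matter. We may use real multiplicities. Indeed, the balance conditions and the required totals are linear equations with rational coefficients, so a nonnegative real solution implies a nonnegative rational one.

Let $\sigma:(0,q]\to\{1,\dots,q\}$ be a step function with $\sigma(x)\le\lceil x\rceil$ such that, for all $x\le q-1$,
\begin{align}\label{eq:drop}
\sigma(x)=\lceil x\rceil\quad\text{or}\quad\sigma(x+1)\le\sigma(x)-1 .
\end{align}
Use Send$(\sigma(x),\lceil x\rceil)$ with multiplicity $dx/\lceil x\rceil$. This takes $H_q$ slots, and the range $x\in(0,1]$ consumes one fresh symbol of each delayed user.

Let $k=\lceil x\rceil<q$. After merging, the steps at $x$ produce $\frac{q-k}{k}\cdot\frac k{k+1}\,dx$ symbols. This is exactly the number consumed at $x+1$, and by \eqref{eq:drop} their level is high enough. Hence the symbols are balanced.

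Let $J_s=\sigma^{-1}(s)$, and put
\[
\mu_s=\int_{J_s}\frac{dx}{\lceil x\rceil},\qquad c_s=\int_{J_s}\Big(1-\frac s{\lceil x\rceil}\Big)dx .
\]
At level $s$, the Send steps consume $\mu_s+c_s$ tokens and produce $c_s$ debts. Use Pay$(s)$ with multiplicity $\gamma_s$, and put $\gamma_q=0$. The debts and tokens are balanced if
\begin{align}\label{eq:bal}
c_s=s\gamma_s,\qquad q\gamma_{s-1}=(q+1)\gamma_s+\mu_s,\qquad1\le s\le q .
\end{align}

We now construct a solution. Fix $\kappa\in[0,q]$ and put $x_{q+1}=\kappa$. For $s=q,q-1,\dots,1$ in turn, define $x_s\ge x_{s+1}$ and $J_s$ by
\begin{align}\label{eq:xs}
\int_{x_{s+1}}^{x_s}\Big(1-\frac s{\lceil x\rceil}\Big)dx=s\gamma_s,\qquad J_s=\big((s-1,s]\cap(0,\kappa]\big)\cup(x_{s+1},x_s],
\end{align}
and then define $\gamma_{s-1}\ge0$ by the second equation of \eqref{eq:bal}. If $s\ge\kappa$, then $\gamma_s=0$ and we take $x_s=x_{s+1}$. If $s<\kappa$, the integrand is at least $1/(s+1)$, so $x_s$ is unique and $x_s-x_{s+1}\le s(s+1)\gamma_s$.

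It follows that all these numbers depend continuously on $\kappa$. We have $x_1=0$ for $\kappa=0$ and $x_1\ge q$ for $\kappa=q$, so we may choose $\kappa$ with $x_1=q$. The sets $J_s$ then partition $(0,q]$. They define a function $\sigma$ with $\sigma(x)\le\lceil x\rceil$, and \eqref{eq:bal} holds.

By \eqref{eq:bal}, the length of $J_r$ is $r\mu_r+c_r=qr(\gamma_{r-1}-\gamma_r)$. For $0\le s<\kappa$, the sets $J_r$ with $r>s$ partition $(s,x_{s+1}]$. Adding their lengths gives
\begin{align}\label{eq:len}
x_{s+1}-s=q\Big((s+1)\gamma_s+\sum_{r>s}\gamma_r\Big).
\end{align}
For $1\le s<\kappa$, the integrand in \eqref{eq:xs} is at least $(x_{s+1}-s)/q$. This number is positive and, by \eqref{eq:len}, at least $s\gamma_s$. Hence $x_s-x_{s+1}\le1$, which proves \eqref{eq:drop} for $x>\kappa$. For $x\le\kappa$ we have $\sigma(x)=\lceil x\rceil$, so \eqref{eq:drop} holds there too.

Finally, \eqref{eq:len} with $s=0$ gives $\sum_r\gamma_r=1$. The round therefore takes $H_q+1$ slots, which proves Theorem~\ref{th:face}.

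\subsection{Theorem~\ref{th:sum}: $U_q-1/H_q$ $\DoF$ -- $K$-user MISO BC $(\PDq)$}\label{sec:trunc}

We truncate the previous scheme at some order $k$, $1\le k\le q$. Use Send$(s,s)$ with multiplicity $1/s$ for $s=1,\dots,q$, with the corresponding Merge steps. For $s>k$, replace the token by zero. For $s<k$, use Pay$(s)$ without debts, with multiplicity $\gamma_s$. It then produces $q-s$ tokens.

The tokens are balanced if $\gamma_k=0$ and $(q-s+1)(\gamma_{s-1}-\gamma_s)=1/s$ for $1\le s\le k$. This gives
\[
e_k:=\sum_{s<k}\gamma_s=\sum_{s=1}^k\frac1{q-s+1}.
\]
The round takes $H_q+e_k$ slots. Each delayed user gets one symbol and, as in Part 2, user $0$ gets $H_k+e_k$ symbols. For $k=1$, this achieves $V(q,q)$.

Given $m$, take $k=\lfloor(q+1)/(m+1)\rfloor$. Then $e_k\le k/(q-k+1)\le1/m$. Moreover $q<(k+1)(m+1)$, and grouping the terms of $H_q-H_m$ in blocks of $m+1$ gives $H_q-H_m\le H_k$. Add $1/m-e_k$ slots for user $0$ alone. In $H_q+1/m$ slots, user $0$ now gets $H_k+1/m$ symbols, which is at most one fewer than in $V(q,m)$. The loss in sum $\DoF$ is less than $1/H_q$, which proves Theorem~\ref{th:sum}.

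\subsection{Theorem~\ref{th:four}: $29/14$ $\DoF$ -- $4$-user MISO BC $(\mathsf{PDDD})$}

Sections~\ref{sec:face} and~\ref{sec:trunc} achieve all the points $V(r,1)$ and $V(r,r)$. For $q\le3$, the only other corner point is $V(3,2)=(11,6,6,6)/14$. We achieve it with a round of $798$ slots that carries $627$ symbols for user $0$ and $342$ for each delayed user.

Throughout, $\{i,j,k\}=\{1,2,3\}$. The item types are as follows.
\begin{itemize}
\item $\C_S$ is a form wanted by all users in $S\subseteq\{0,1,2,3\}$. We write $\C_S^j$ if, in addition, user $j$ knows it.
\item $\Ep_{ij}$ is a pair $(v_i,v_j)$. User $i$ wants $v_i$, user $j$ wants $v_j$, and user $0$ wants $v_i-v_j$.
\item $\F^k$ is a triple $(v_1,v_2,v_3)$. Each delayed user $r$ wants $v_r$, user $k$ already knows $v_k$, and user $0$ wants $v_1+v_2+v_3$. The type $\Z^k$ is the same, but with $v_1+v_2+v_3=0$.
\end{itemize}
Table~\ref{tab:steps} lists the steps, which we now describe.

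\begin{table}[h]
\centering
\caption{The steps of one round.}\label{tab:steps}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllcl}
\toprule
Step & Consumes & Produces & Slots & Uses\\
\midrule
S1 & $4\C_0$ & $\C_0^1+\C_0^2+\C_0^3$ & 1 & 66\\
S2 & $3\C_{0i}$ & $\C_{0i}^j+\C_{0i}^k$ & 1 & 24 per $i$\\
S3 & $2\C_{0ij}$ & $\C_{0ij}^k$ & 1 & 21 per $\{i,j\}$\\
S4 & $3\C_i+\C_0^i$ & $\C_i^j+\C_i^k$ & 1 & 16 per $i$\\
S5 & $\C_i^j+\C_j^i$ & $\C_{ij}$ & 0 & 48 per $\{i,j\}$\\
S6 & $2\C_{ij}+\C_{0i}^j+\C_{0j}^i$ & $\C_{0ij}+\C_{ij}^k$ & 1 & 42 per $\{i,j\}$\\
S7 & $\sum_k(\C_{0ij}^k+2\C_{ij}^k)$ & nothing & 6 & 21\\
S8 & $4\C_0+3\C_i+3\C_j$ & $2\Ep_{ij}+\F^k$ & 1 & 31 per $\{i,j\}$\\
S9 & $5\Ep_{ij}+\C_0^i+\C_0^j+3\C_i+3\C_j$ & $\C_i^j+\C_j^i+2\C_{0i}+2\C_{0j}$ & 3 & 18 per $\{i,j\}$\\
 & & ${}+\C_{0i}^k+\C_{0j}^k+2\C_{ij}+\Z^k$ & & \\
S10 & $\sum_k(31\F^k+18\Z^k+14\C_0^k)$ & $9\C_0+\sum_k(14\C_k^i+14\C_k^j+28\Ep_{ij})$ & 42 & 1\\
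\bottomrule
\end{tabular}
\end{table}

\underline{Part 1 -- steps on single forms:}

\noindent$\bullet$ \textit{S1, S2, S3.} Send the first form as $p$ and the others as $\bm\xi$. The outputs of the delayed users who do not want these forms become the new items. With these and its own output, each intended user has as many equations as unknowns.

\noindent$\bullet$ \textit{S4.} Send the item $\C_0^i$ as $p$ and the three symbols of user $i$ as $\bm\xi$. The new items are $y_j$ and $y_k$. User $i$ cancels $p$ and solves three equations.

\noindent$\bullet$ \textit{S5.} Replace the two forms by their sum.

\noindent$\bullet$ \textit{S6.} Let $u$ have type $\C_{0i}^j$ and let $u'$ have type $\C_{0j}^i$. Send $u$ as $p$ and the two items $\C_{ij}$ as $\bm\xi$. The new items are $u+u'$, of type $\C_{0ij}$, and $y_k$. From $u+u'$, each of the users $0,i,j$ obtains both $u$ and $u'$. The users $i$ and $j$ then cancel $u$ and solve two equations.

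\noindent$\bullet$ \textit{S7.} The inputs are three triples, in each of which user $k$ knows the $k$th form. For the triple $(u_1,u_2,u_3)$ wanted by user $0$, broadcast $u_1-u_3$ and $u_2-u_3$. All delayed users now know this triple. In four more slots, send the corresponding four differences of the other two triples as $\bm\xi$, with $p=u_3$. User $0$ receives $u_3$, and the delayed users cancel it.

\underline{Part 2 -- steps on pairs and triples:}
We describe S8 and S9 for $\{i,j\}=\{1,2\}$. In S9 and S10, to \emph{send $(p;\mathbf G\bv)$} means that $\mathbf G$ is a new Gaussian matrix with three rows, known to everyone. The outputs are $y_r=\alpha_rp+\la_r\bv$, where $\la_r=\bl_r\mathbf G$. The vectors $\bl_1,\bl_2,\bl_3$ are a.s.\ independent, so all the vectors $\la_r$ within a step have a joint density. By Fubini's theorem, the matrices $\mathbf G$ can be fixed in advance.

\noindent$\bullet$ \textit{S8.} Let $\bb_1$ and $\bb_2$ contain three symbols each for the users $1$ and $2$, and let $(a_0,\mathbf a)$ be the four items $\C_0$. Send $(a_0;\bb_1+\bb_2+\mathbf a)$. Then $y_r=\bl_r\bb_1+\bl_r\bb_2+e_r$, where $e_r=\alpha_ra_0+\bl_r\mathbf a$. The new items are the two pairs and the triple
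\[
(\bl_2\bb_1,\ \bl_2\bb_1+e_2),\qquad(\bl_1\bb_2+e_1,\ \bl_1\bb_2),\qquad(\bl_3\bb_1,\ \bl_3\bb_2,\ -y_3).
\]
From these and its own output, user $1$ obtains $\bl_r\bb_1$ for $r=1,2,3$. Likewise user $2$ obtains $\bl_r\bb_2$ for $r=1,2,3$. User $0$ obtains $a_0,e_1,e_2,e_3$, and hence $\mathbf a$.

\noindent$\bullet$ \textit{S9.} Stack the five pairs into vectors $\bv_1,\bv_2$ of length $5$, and put $\bm\delta=\bv_1-\bv_2$. Let $t_1$ and $t_2$ be the items $\C_0^1$ and $\C_0^2$.

In the first slot, send $(t_1;\mathbf G\bv_1)$, so that $y_r=\alpha_rt_1+\la_r\bv_1$. The new items are
\[
y_2\ \ (\C_1^2),\qquad y_3\ \ (\C_{01}^3),\qquad y_2-\la_2\bv_2\ \ (\C_{02}),\qquad\la_3\bv_2\ \ (\C_{02}).
\]
User $1$ obtains $\la_1\bv_1,\la_2\bv_1,\la_3\bv_1$. User $2$ obtains $\la_2\bv_2,\la_3\bv_2$. User $0$ receives $t_1$ and obtains $\la_2\bm\delta,\la_3\bm\delta$.

The second slot is the same with the users $1$ and $2$ interchanged. Each of them then has five equations for its own vector, and so recovers it. User $0$ has four equations for $\bm\delta$. It still needs one coordinate, say $v_1-v_2$, where $(v_1,v_2)$ is the first of the five pairs.

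In the third slot, send $(v_1-v_2;\bb_1+\bb_2)$, where $\bb_1$ and $\bb_2$ contain three fresh symbols each. Then $y_r=f_r+g_r$, where
\[
f_r=\alpha_rv_1+\bl_r\bb_1,\qquad g_r=-\alpha_rv_2+\bl_r\bb_2 .
\]
The new items are $g_1$ and $f_2$, of type $\C_{12}$, and the triple $(f_3,g_3,-y_3)$, of type $\Z^3$. User $1$ obtains $f_1,f_2,f_3$, cancels $v_1$ and solves for $\bb_1$. User $2$ does the same with $g_1,g_2,g_3$.

\noindent$\bullet$ \textit{S10.} Stack the $147$ triples into vectors $\bv_1,\bv_2,\bv_3$. Each user $r$ knows $49$ coordinates of $\bv_r$. The vector $\mathbf s=\bv_1+\bv_2+\bv_3$ vanishes outside the $93$ coordinates of type $\F$.

For each $i$, use $14$ slots. In each of them, send $(t;\mathbf G\bv_i)$ with a new item $t$ of type $\C_0^i$. For both choices of $j\ne i$, with $k$ the remaining user, produce
\[
y_j\ \ (\C_i^j)\qquad\text{and}\qquad(y_j+\la_j\bv_j,\ -\la_j\bv_k)\ \ (\Ep_{jk}).
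\]
From these two items, every delayed user $r$ obtains $\la_j\bv_r$. The difference within the pair is $\alpha_jt+\la_j\mathbf s$, so user $0$ obtains $\la_j\mathbf s$. In addition, user $i$ obtains $\la_i\bv_i$ from its own output.

Over the $42$ slots, each delayed user gets $84+14=98$ equations for its $147-49=98$ unknown coordinates. User $0$ gets $84$ equations for $93$ coordinates of $\mathbf s$. We output $9$ of these coordinates as items $\C_0$, and the equations determine the rest.

\underline{Part 3 -- balancing the round:}
Table~\ref{tab:bal} shows that the round is balanced. Its length is
\[
66+72+63+48+0+126+126+93+162+42=798
\]
slots. Each delayed user has $3(16+2\cdot31+2\cdot18)=342$ fresh symbols, and user $0$ has $4\cdot66+4\cdot93-9=627$. Since $(627,342,342,342)/798=(11,6,6,6)/14$, this proves Theorem~\ref{th:four}.

\begin{table}[h]
\centering
\caption{Items per round, for each fixed choice of indices.}\label{tab:bal}
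\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Type & Produced & Consumed\\
\midrule
$\C_0^i$ & 66 (S1) & 16 (S4) + 36 (S9) + 14 (S10)\\
$\C_{0i}$ & 72 (S9) & 72 (S2)\\
$\C_{0i}^j$ & 24 (S2) + 18 (S9) & 42 (S6)\\
$\C_{0ij}$ & 42 (S6) & 42 (S3)\\
$\C_{0ij}^k$ & 21 (S3) & 21 (S7)\\
$\C_i^j$ & 16 (S4) + 18 (S9) + 14 (S10) & 48 (S5)\\
$\C_{ij}$ & 48 (S5) + 36 (S9) & 84 (S6)\\
$\C_{ij}^k$ & 42 (S6) & 42 (S7)\\
$\Ep_{ij}$ & 62 (S8) + 28 (S10) & 90 (S9)\\
$\F^k$ & 31 (S8) & 31 (S10)\\
$\Z^k$ & 18 (S9) & 18 (S10)\\
\bottomrule
\end{tabular}
\end{table}

\section{Converse Proofs}\label{sec:conv}

\subsection{Lemma~\ref{lem:outer}: Outer Bound for Arbitrary Codes}

We need a single-letter form of the aligned images bound of \cite{DJ}. We prove it by the energy method familiar from Marstrand's projection theorem.

\begin{Lem}\label{lem:proj}
Let $X\in\mathbb C^M$ have finite power, and let $\mathbf g$ be a fixed row vector. Let $\bh$ and $z$ be a channel vector and a noise sample, with $X,\bh,z$ independent. For $0<\epsilon\le1$,
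\[
h(\mathbf gX+z)\le(1+\epsilon)\,h(\bh X+z\mid\bh)+2\log(1+\|\mathbf g\|^2)+C_\epsilon,
\]
where $C_\epsilon$ depends neither on $\mathbf g$ nor on the law of $X$.
\end{Lem}

\begin{IEEEproof}
Let $X'$ be an independent copy of $X$, and put $\Lambda=-\E_X\log\E_{X'}(1+\|X-X'\|^2)^{-1}$. Let $\varphi$ be the density of $z$. For fixed $\bv\ne0$, the density of $\bh\bv$ is at most a constant times $\|\bv\|^{-2}$. Hence $\E\varphi(\bh\bv+z)\le C/(1+\|\bv\|^2)$ for a constant $C$. Jensen's inequality over $(\bh,z)$ gives
\[
h(\bh X+z\mid\bh)=-\E\log\E_{X'}\varphi\big(\bh(X-X')+z\big)\ge\Lambda-\log C .
\]
Next, $\psi(u)=\frac\epsilon\pi(1+|u|^2)^{-1-\epsilon}$ is a probability density on $\mathbb C$, and so is $u\mapsto\E_{X'}\psi(u-\mathbf gX')$. Entropy is at most cross-entropy, so
\[
h(\mathbf gX+z)\le-\E\log\E_{X'}\psi\big(\mathbf g(X-X')+z\big).
\]
We now use $1+|\mathbf g\bv+z|^2\le2(1+|z|^2)(1+\|\mathbf g\|^2)(1+\|\bv\|^2)$, together with $\E Y^{1+\epsilon}\ge(\E Y)^{1+\epsilon}$ for $Y\ge0$. They bound the right side by
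\[
\log(\pi/\epsilon)+(1+\epsilon)\Big(\Lambda+\E\log\big[2(1+|z|^2)(1+\|\mathbf g\|^2)\big]\Big).
\]
The two estimates together prove the lemma.
\end{IEEEproof}

Let $\Omega$ denote all the channels. For sets $B,\cM$ of users, put $G(B|\cM)=h(y_B^n\mid W_\cM,\Omega)$. We write $\gtrsim$ for an inequality up to terms that vanish when we divide by $n\log P$ and let $n\to\infty$, $P\to\infty$ and $\epsilon\to0$, in this order. The power constraint gives $n\log P\gtrsim G(\{k\}|\emptyset)$ for every user $k$. The noise has positive entropy, so $G$ is nondecreasing in $B$. By Fano's inequality,
\begin{align}\label{eq:fano}
G(B|\cM)\gtrsim nR_l+G(B|\cM+l)\qquad\text{for } l\in B\setminus\cM .
\end{align}
In particular $d_0\le1$, which is \eqref{eq:outer} for $m=0$.

Let $A$ be a set of $r\ge1$ delayed users, and let $l\notin A$ be any user. We claim that
\begin{align}\label{eq:ratio}
\frac{G(A|\cM)}r\gtrsim\frac{G(A+l|\cM)}{r+1}.
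\end{align}
Take $A=\{1,\dots,r\}$ and fix $t$. Let $Q$ consist of $W_\cM$, $y_{A+l}^{t-1}$, the past channels and $\bh_0(t)$. The delayed users' channels and noises at time $t$ are i.i.d.\ and independent of $(Q,\mathbf x(t))$. By exchangeability, the numbers
\[
\eta_i=h\big(y_i(t)\mid y_1(t),\dots,y_{i-1}(t),Q,\bh_1(t),\dots,\bh_q(t)\big)
\]
are nonincreasing in $i$.

In the chain rule for $G(A+l|\cM)$, time $t$ contributes $\eta_1+\dots+\eta_r$ and one further term for $y_l(t)$. If $l$ is delayed, this term is $\eta_{r+1}\le\eta_r$. If $l=0$, we keep only $Q$ and the outputs and channels of the users $1,\dots,r-1$ in the conditioning. Lemma~\ref{lem:proj}, applied to each conditional law of $\mathbf x(t)$, then bounds the term by $(1+\epsilon)\eta_r+O_\epsilon(1)$.

In both cases, time $t$ contributes at most $\frac{r+1+\epsilon}r(\eta_1+\dots+\eta_r)+O_\epsilon(1)$. Removing $y_l^{t-1}$ from the conditioning shows that $\eta_1+\dots+\eta_r$ is at most the contribution of time $t$ to $G(A|\cM)$. This proves \eqref{eq:ratio}.

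Now fix $m\ge1$ and any ordering $1,\dots,q$ of the delayed users. Write $[r]=\{1,\dots,r\}$, and put $F_r=G([r]\,|\,[r])/r$ and $F_r'=G([r]\,|\,[r]+0)/r$. By \eqref{eq:fano}, \eqref{eq:ratio} and monotonicity,
\begin{equation}\label{eq:chain}
\begin{aligned}
n\log P&\gtrsim nR_1+F_1, & F_r&\gtrsim\frac{nR_{r+1}}{r+1}+F_{r+1}\quad(1\le r<m),\\
F_m&\gtrsim\frac{nR_0}{m+1}+\frac m{m+1}F_m',\qquad & F_r'&\gtrsim\frac{nR_{r+1}}{r+1}+F_{r+1}'\quad(m\le r<q).
\end{aligned}
\end{equation}
Since $F_q'\ge0$, these inequalities combine to give \eqref{eq:outer}. This proves Lemma~\ref{lem:outer}.

\subsection{Theorem~\ref{th:lin}: Linear Schemes -- $5$-user MISO BC $(\mathsf{PDDDD})$}

All our schemes are linear, so the linear region equals $\cO_q$ for $q\le3$. We show that for $q\ge4$ it does not contain
\[
V(4,2)=(25,12,12,12,12)/31 .
\]
Any further delayed users play no role in the proof. The claim about the sum $\DoF$ then follows too. Indeed, the linear region is compact, convex and symmetric in the delayed users, and by Lemma~\ref{lem:corner} the only symmetric point of $\cO_4$ with sum $73/31$ is $V(4,2)$.

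Suppose that a sequence of linear schemes approaches $V(4,2)$. We measure dimensions and numbers of slots in units of $n/31$. A quantity is \emph{negligible} if it tends to zero in these units, and the relations $\approx,\lesssim,\gtrsim$ now ignore negligible terms. A family of forms is \emph{nearly independent} if its space of linear relations has negligible dimension. All statements below hold a.s.

Let $\cW_k$, $\cY_k$ and $\cX_t$ be the spans of the symbols of user $k$, of its outputs, and of the entries of $\mathbf x(t)$, respectively. Decodability means that $\cW_k\subseteq\cY_k$. Since the channels have densities, we have the following fact.
\begin{quote}
$(*)$ Let $j\ge1$, and let $\mathcal L$ be a subspace such that $(\mathcal L,\mathbf x(t))$ is independent of $\bh_j(t)$. Then $y_j(t)\in\mathcal L$ only if $\cX_t\subseteq\mathcal L$.
\end{quote}

\underline{Part 1 -- consequences of tightness:}
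Let $\rho(B|\cM)$ be the dimension of $\sum_{k\in B}\cY_k$ modulo $\sum_{k\in\cM}\cW_k$. Then \eqref{eq:fano} holds for $\rho$ with equality, with $m_l$ in place of $nR_l$. Inequality \eqref{eq:ratio} holds as well. To see this, let $\cX_t$ have dimension $a$ modulo the symbols of $\cM$ and the past outputs of $A$. By $(*)$, slot $t$ adds $\min(r,a)$ to $\rho(A|\cM)$, while it adds at most $\min(r+1,a)$ to $\rho(A+l|\cM)$.

Thus the chain \eqref{eq:chain} holds for $\rho$, with $n$ in place of $n\log P$. The point $V(4,2)$ meets \eqref{eq:outer} with equality for $m=1$ and $m=2$, so every inequality used in these two chains is tight. For distinct delayed users $j$ and $l$, this gives
\begin{equation}\label{eq:vals}
\begin{gathered}
\rho(j|j)\approx19,\qquad\rho(jl|j)\approx\rho(j0|j)\approx38,\qquad\rho(jl|jl)\approx26,\\
\rho(j0|j0)\approx\rho(j|j0)\approx13,\qquad\rho(jl|j0)\approx26 .
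\end{gathered}
\end{equation}

\underline{Part 2 -- two counts of the same intersections:}
We run the next argument twice. In case (a) we work in the space of all forms, and in case (b) we work modulo $\cW_0$.

Let $\cU_j(t)$ be the span of $\cW_j$ and $y_j(1),\dots,y_j(t)$, and put $\cU_j=\cU_j(n)=\cY_j$. Let $S_j=\{t:\cX_t\subseteq\cU_j(t-1)\}$. For $B\subseteq\{1,2,3,4\}$, put $S_B=\bigcap_{j\in B}S_j$ and $\cI_B=\bigcap_{j\in B}\cU_j$. Let $N_k$ and $I_k$ be the averages of $|S_B|$ and $\dim\cI_B$ over the sets $B$ of size $k$.

By $(*)$ and \eqref{eq:vals}, the number of slots outside $S_l$ is $\approx19$ in case (a) and $\approx13$ in case (b). The forms $y_j(t)$ of these slots span $(\cU_j+\cU_l)/\cU_l$, whose dimension is $\approx38-19$ and $\approx26-13$, respectively. Therefore, for $j\ne l$,
\begin{align}\label{eq:indep}
\text{the forms } y_j(t),\ t\notin S_l,\ \text{are nearly independent modulo }\cU_l .
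\end{align}
In other words, the coefficient vectors $(a_t)$ with $\sum_ta_ty_j(t)\in\cU_l$ are, up to negligible codimension, those supported on $S_l$. This has two consequences for $j\in B$ and $|B|\ge2$.
\begin{itemize}
\item[(i)] The span of $\{y_j(t):t\in S_{B-j}\}$ is a subspace of $\cI_B$ of negligible codimension.
\item[(ii)] Up to negligible codimension, the linear relations among all the $y_j(t)$ are supported on $\bigcap_{l\ne j}S_l$.
\end{itemize}
The relations in (ii) have dimension $31-\dim\cU_j\approx g$, where $g=0$ in case (a) and $g=6$ in case (b). This gives the first count:
\begin{align}\label{eq:count1}
I_k\approx N_{k-1}-g,\qquad k=2,3,4 .
\end{align}
Since $N_1\approx12$ in case (a) and $N_1\approx18$ in case (b), we have $I_2\approx12$ in both cases.

The second count is
\begin{align}\label{eq:count2}
I_k\approx k(N_{k-1}-N_k),\qquad k=3,4 .
\end{align}
To prove it, fix $B$ with $|B|=k$, and reveal the outputs slot by slot and one user at a time. The intersection of the current spaces $\cU_j$, $j\in B$, starts at $0$. When $y_l(t)$ is revealed, with $l\in B$, its dimension grows by at most one. It grows exactly when $t\notin S_l$ and $y_l(t)$ lies in the current space $\cU_l+\cI_{B-l}$. This happens for every $t\in S_{B-l}\setminus S_l$.

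Conversely, suppose that it happens. Then $\cX_t\subseteq\cU_l+\cI_{B-l}$ by $(*)$. Let $i\in B-l$, and choose $j\in B\setminus\{l,i\}$, which is possible because $k\ge3$. Write $y_j(t)=u+w$ with $u\in\cU_l$ and $w\in\cI_{B-l}$. Then $u\in\cU_j$, and so $y_j(t)\in\cI_{\{j,l\}}+\cI_{\{j,i\}}$.

By (i), this last space contains the span of $\{y_j(t'):t'\in S_l\cup S_i\}$ with negligible codimension. By (ii), the remaining outputs of user $j$ are nearly independent modulo that span. Hence $t\in S_l\cup S_i$ for all but a negligible number of the slots in question. Since $t\notin S_l$ and $i$ was arbitrary, $t\in S_{B-l}\setminus S_l$ with negligibly many exceptions. Summing over $l$ and averaging over $B$ proves \eqref{eq:count2}.

\underline{Part 3 -- the contradiction:}
In case (b), the two counts give $I_3-I_4\approx N_2-N_3\approx I_3/3$. Also $I_2-I_3\approx N_1-N_2\ge N_2-N_3$, because $S_j\setminus S_l$ contains $(S_i\cap S_j)\setminus S_l$. Since $I_2\approx12$, we get $I_3\lesssim9$, and hence
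\begin{align}\label{eq:six}
I_4\lesssim6\qquad\text{in case (b).}
\end{align}

In case (a), the two counts give $N_3\approx\frac23N_2$ and $I_4-N_4\approx N_3-N_4\approx\frac14N_3$. Slots in $S_j\cup S_l$ add nothing to $\rho(jl|jl)$, so $26\lesssim2(31-|S_j\cup S_l|)$. Thus $|S_j\cup S_l|\lesssim18$ and $N_2\gtrsim12+12-18=6$. It follows that $I_4-N_4\gtrsim1$.

We remain in case (a) and put $D=\{1,2,3,4\}$. Since $\rho(j0|j)-\rho(j|j)\approx19$, the forms $y_0(t)$, $t\notin S_j$, are nearly independent modulo $\cU_j$. The other outputs of user $0$ lie in $\cU_j$. Applying this to each $j$ shows that the forms $y_0(t)$, $t\notin S_D$, are nearly independent modulo $\cI_D$. Hence $\mathcal L=\cY_0+\cI_D$ satisfies
\[
\dim\mathcal L\gtrsim31-N_4+I_4\gtrsim32 .
\]
Since $\dim\cW_0\approx25$, the dimension of $\mathcal L$ modulo $\cW_0$ is $\gtrsim7$.

On the other hand, $\rho(j0|j0)\approx\rho(j|j0)$ for every $j$. So, modulo $\cW_0$, a subspace of $\mathcal L$ of negligible codimension lies in all four spaces $\cU_j$. By \eqref{eq:six}, the dimension of $\mathcal L$ modulo $\cW_0$ is $\lesssim6$. This contradiction proves Theorem~\ref{th:lin}.

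\section{Conclusions}

We have extended the $\mathsf{PDD}$ result of \cite{ATS} to any number of delayed users. Keeping the instantaneous user at one full $\DoF$ raises the optimal time per symbol of each delayed user from $H_q$ to exactly $H_q+1$. With four users the whole region is determined, and the sum $\DoF$ is $29/14$.

For five or more users, we have determined the unconstrained sum $\DoF$ only to within $1/H_q$. Theorem~\ref{th:lin} shows that an exact answer for five users needs either a nonlinear scheme or a stronger converse for arbitrary codes, and we do not know which. The extension of Theorem~\ref{th:face} to several instantaneous users also remains open.

\end{document}
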